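\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\Sp{\operatorname{Sp}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Pj{{\mathbb P}}
\def\H{{\mathbb H}}
\def\Sat{{\mathcal S}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Calabi-Yau desingularizations of Siegel threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent
Cynk, Freitag and Salvati Manni \cite{CFS} studied a Siegel threefold that has a Calabi-Yau desingularization with Hodge numbers $(40,0)$. It belongs to a family, found in \cite{FS1}, \cite{FS2}, which is attached to the groups between two congruence groups $\Gamma'$ and $\hat\Gamma_{2,0}[2]_{\bf n}$. All members of this family have the same three-form. Their resolutions are obtained from explicit equations or generators, partly with a computer. Van Geemen observed that the resolution cannot always be projective, so \cite[Theorem 1]{CFS} has to be read in the category of complex manifolds. Projectivity is studied in \cite{FS3}.\smallskip

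In this paper we remove the restriction on the group. For \emph{every} group commensurable with $\Sp(4,\Z)$ we prove that the Satake compactification has a Calabi-Yau desingularization if and only if the ramification divisor is the divisor of a cusp form of weight three. The necessity was noticed in \cite{FS1}, and Gritsenko \cite{Gr} showed that such a form forces Kodaira dimension zero. Our contribution is the existence of the resolution. The main point is that the cusps are finite quotients of toric singularities.\smallskip

We then determine the groups satisfying the criterion among the subgroups of finite index of $\Gamma_2[2]$, with no bound on the level. They fall into exactly two families up to conjugacy. One has the three-form of \cite{CFS}. The other contains a projective manifold with Hodge numbers $(37,1)$, and none of its members is birational to a threefold of the first family. Inside $\Sp(4,\Z)$ we obtain a list of eleven three-forms, which is complete under an invariance condition.\smallskip

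This answers a part of Gritsenko's problem of finding all Siegel threefolds with a Calabi-Yau model, see \cite{FS1}. By \cite{LW} only finitely many forms satisfy the criterion, up to conjugacy, but we do not list all of them. Nor do we treat Calabi-Yau models which are merely birational to the Satake compactification, such as that of Barth and Nieto.

\section{Modular varieties}

\noindent
We keep the notation of \cite{CFS} for $\Gamma_2=\Sp(4,\Z)$, its principal congruence subgroups $\Gamma_2[q]$ and Igusa's groups $\Gamma_2[q,2q]$. For $Z=\left(\begin{smallmatrix}z_0&z_1\\ z_1&z_2\end{smallmatrix}\right)\in\H_2$ we put $dZ=dz_0\wedge dz_1\wedge dz_2$. We write $e(x)=\exp(2\pi ix)$.

A \emph{modular group} is a subgroup $\Gamma\subset\Sp(4,\R)$ that contains $-1$ and is commensurable with $\Gamma_2$. The Satake compactification $\Sat(\Gamma)$ of $\H_2/\Gamma$ is a normal projective variety with a boundary of dimension one. A \emph{Calabi-Yau desingularization} of it is a desingularization by a compact complex manifold with $b_1=0$ which carries a holomorphic three-form without zeros. The condition $b_1=0$ is automatic: the fundamental group of a desingularization is a quotient of $\Gamma$, and $\Gamma$ has finite abelianization.

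The elements of $\Sp(4,\R)$ that fix a divisor of $\H_2$ pointwise, other than $\pm1$, are the conjugates of ${\rm diag}(1,-1,1,-1)$. We call them \emph{reflections}, and their fixed loci \emph{mirrors}. The ramification divisor of $\H_2\to\H_2/\Gamma$ is the sum of the mirrors of $\Gamma$, each with multiplicity one. A \emph{Calabi-Yau form} for $\Gamma$ is a cusp form of weight three with trivial multiplier whose divisor is this sum.

\begin{thm}\label{main}
Let $\Gamma$ be any modular group. Then $\Sat(\Gamma)$ has a Calabi-Yau desingularization if and only if there is a Calabi-Yau form for $\Gamma$.
\end{thm}

\noindent
Three-forms on the regular locus of $\Sat(\Gamma)$ correspond to modular forms of weight three by $\omega=F\,dZ$. The form $\omega$ has no zero on the regular locus exactly when the divisor of $F$ is the ramification divisor. It extends to a desingularization exactly when $F$ is a cusp form \cite[III.2.6]{Fr}. This proves the necessity. The sufficiency is proved in the next two sections.\smallskip

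For a form $F$ of weight three whose divisor is a sum of distinct mirrors, let $R_F$ be the group generated by the reflections in these mirrors. Let $N_F\subset\Sp(4,\R)$ be the stabilizer of $F\,dZ$. Since $F$ vanishes on every mirror of $N_F$, a cusp form of this kind is a Calabi-Yau form for $\Gamma$ if and only if
\[R_F\subset\Gamma\subset N_F.\]
We call these modular groups the \emph{family} of $F$. The group $R_F$ is normal in each of them, hence of finite index by Margulis' normal subgroup theorem.

Van Geemen and Nygaard \cite{vGN} showed that $\mathcal X=\Sat(\Gamma')$ is a complete intersection of four quadrics in $\Pj^7$ with isolated singularities. A product $T$ of six theta constants is a Calabi-Yau form for $\Gamma'$, and $\hat\Gamma_{2,0}[2]_{\bf n}\subset N_T$, see \cite[Sect.~1]{FS2}. So Theorem \ref{main} contains the main theorem of \cite{FS2}. It also shows that its range is sharp.

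\begin{cor}
For a modular group $\Gamma\subset\hat\Gamma_{2,0}[2]_{\bf n}$, the variety $\Sat(\Gamma)$ has a Calabi-Yau desingularization if and only if $\Gamma\supset\Gamma'$.
\end{cor}

\begin{proof}
The three-form is unique up to a constant, so it must be $T\,dZ$. It remains to see that $R_T=\Gamma'$. The covering $\Sat(R_T)\to\mathcal X$ is unramified in codimension one, hence over the regular locus. This locus is simply connected by the Lefschetz theorem, since a general hyperplane section is a smooth complete intersection surface.
\end{proof}

\section{The singularities at the boundary}

\noindent
In this section $F$ is a Calabi-Yau form for $\Gamma$, and we identify $g$ with $-g$. Let $P\subset\Gamma$ be the stabilizer of a rational boundary point. The point has arbitrarily small $P$-stable neighbourhoods whose intersections $\Omega$ with $\H_2$ satisfy $g\Omega\cap\Omega=\emptyset$ for $g\in\Gamma\setminus P$. In particular the zeros of $F$ in $\Omega$ lie on mirrors of $P$.

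A normal subgroup $P'\subset P$ of finite index defines a covering $\Omega/P'\to\Omega/P$. It extends over the boundary to a normal germ $U(P')$. The germ of $\Sat(\Gamma)$ is the quotient of $U(P')$ by $P/P'$.

\begin{lm}\label{curve}
At a point of a one-dimensional boundary component, $\Sat(\Gamma)$ has a quotient singularity.
\end{lm}

\begin{proof}
We may take the component $z_2=i\infty$. Let $H\subset P$ be the intersection of $\Gamma$ with the unipotent radical of its parabolic group. The Fourier-Jacobi expansion describes $U(H)$ as a family of cones over a disc, with coordinate rings $\bigoplus_kH^0(E_{z_0},L^k)$. Here $E_{z_0}$ is an elliptic curve and $L$ is ample.

The cusp form $F$ vanishes at our point and the boundary has codimension two. So $F$ has zeros in $\Omega$, and $P$ contains a reflection $s$. It fixes $z_0$ and has the form $z_1\mapsto-z_1+az_0+b$. It is central in $P/H$, so $P'=\langle H,s\rangle$ is normal in $P$.

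The involution $s$ has four fixed points on $E_{z_0}$. It acts by $\pm1$ on the fibres of $L$ over them, and by $+1$ at the point given by its mirror. Hence the ring of invariants is
\[\bigoplus\nolimits_kH^0(\Pj^1,\mathcal O(\lfloor kD\rfloor)),\]
where $D$ has positive degree and fractional part $\frac12(p_1+\dots+p_r)$ with $r\le3$. We can choose the coordinate on $\Pj^1$ so that the $p_j$ do not depend on $z_0$. Thus $U(P')$ is the product of a disc and a surface singularity. As $r\le 3$, the latter is a cyclic or dihedral quotient singularity \cite{Pi}. A finite quotient of a quotient singularity is again one, as one sees by lifting the automorphisms to the universal covering of the regular locus.
\end{proof}

We turn to a zero-dimensional cusp, which we place at $i\infty$. Let $V$ be the space of real symmetric $2\times2$ matrices and $\mathcal P\subset V$ the cone of positive definite ones. The group $P$ acts on $\H_2=V+i\mathcal P$ by real affine maps. Its translations form a lattice $\Lambda\subset V$. Its linear parts form a discrete group $\bar P$ of finite covolume acting on the hyperbolic plane $\mathcal P/\R_{>0}$. We can take $\Omega=V+i\mathcal P_0$, where $\mathcal P_0$ is convex and contains all large multiples of any given element of $\mathcal P$.

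Let $R\subset P$ be the normal subgroup generated by the reflections, and let $W\subset\bar P$ be its image. We choose an open chamber $\mathcal K\subset\mathcal P$ of the reflection group $W$. The next proof is the Weyl vector argument of Borcherds and Gritsenko-Nikulin, cf.~\cite{GN}.

\begin{lm}
The group $W$ has finite index in $\bar P$.
\end{lm}

\begin{proof}
The form $F$ has no zero on the connected set $V+i(\mathcal K\cap\mathcal P_0)$. Its winding numbers along $\Lambda$ define there a linear form $\rho\in\Lambda^*$. As $F\circ p=\pm F$ for $p\in P$, the stabilizer of $\mathcal K$ in $\bar P$ fixes $\rho$.

Write $F=\sum c_\lambda e(\lambda(Z))$. For general $y\in\mathcal K$ and large $t$, one term of this series dominates the sum of all others on $V+ity$. Its exponent is therefore $\rho$. Since $F$ is a cusp form, $\rho$ is positive definite. So the stabilizer of $\mathcal K$ is finite. The lemma follows because $W$ is transitive on the chambers.
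\end{proof}

Thus $\mathcal K$ is the cone over a polygon of finite area, say with $n$ sides. The mirrors of $P$ parallel to the $j$-th side form an infinite discrete family which is stable under its own reflections. Hence they are the hyperplanes $a_j(Z)\in\Z$, where $a_j$ is a real affine function whose linear part $\alpha_j$ is positive on $\mathcal K$. The reflection in $a_j=0$ is
\[s_j(Z)=Z-a_j(Z)\,\alpha_j^\vee,\qquad \alpha_j^\vee\in V,\quad\alpha_j(\alpha_j^\vee)=2 .\]
The translation by $\alpha_j^\vee$ lies in $R$. It permutes the mirrors, so the numbers $\alpha_k(\alpha_j^\vee)$ are integers. As $\mathcal K$ is a chamber, they form a generalized Cartan matrix.

Put $Q=\sum\Z\alpha_j^\vee$, a lattice of finite index in $\Lambda$. Every mirror of $P$ can be made parallel to a side by a product of the $s_j$. So $R$ is generated by $Q$ and the $s_j$, and it has finite index in $P$. We consider the semigroup
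\[\Sigma=\{\lambda\in Q^*;\ \lambda(\alpha_j^\vee)\le0\ \text{ for } j=1,\dots,n\}.\]
Under the identification $V^*\cong V$ given by the Lorentzian form $\det$, it is the set of lattice points in the rational polyhedral cone $\bar{\mathcal K}$. In particular its elements are semipositive.

\begin{prop}\label{toric}
The germ $U(R)$ is isomorphic to the germ of the toric variety ${\rm Spec}\,\C[\Sigma]$ at its fixed point.
\end{prop}

\noindent
The proof adapts the exponential invariant theory of Looijenga \cite{Lo} to linearly dependent simple roots. The case of a smooth cusp is the subject of \cite{VS}.

\begin{proof}
Let $\mathcal F$ be the ring of $R$-invariant formal series $\sum c_\lambda e(\lambda)$, where $\lambda$ runs through the semipositive elements of $Q^*$. Fix $y\in\mathcal K$ and call $\lambda(y)$ the degree of $\lambda$. Since $\lambda\circ s_j$ has linear part $\lambda-\lambda(\alpha_j^\vee)\alpha_j$, we have:
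\begin{equation}\label{min}
\text{an element of least degree in a $W$-orbit in $Q^*$ belongs to $\Sigma$.}
\end{equation}

Take a realization of our Cartan matrix, with linearly independent simple roots $\beta_j$ and fundamental weights $\varpi_j$. By \cite[Prop.~3.12]{Ka}, the sum of the formal exponentials over the Weyl orbit of $\varpi_j$ has the form
\[{\rm e}^{\varpi_j}\chi_j({\rm e}^{-\beta_1},\dots,{\rm e}^{-\beta_n}),\]
where $\chi_j$ is a power series with constant term $1$. For $\lambda\in\Sigma$ we put $m_j=-\lambda(\alpha_j^\vee)$ and
\[\phi_\lambda=e(\lambda)\prod_j\chi_j\bigl(e(a_1),\dots,e(a_n)\bigr)^{m_j}.\]
The $\alpha_j$ have positive degree. So this series has finitely many terms below any given degree, and it equals $e(\lambda)$ plus terms of higher degree. Clearly $\phi_{\lambda+\mu}=\phi_\lambda\phi_\mu$.

Put $\varpi=\sum m_j\varpi_j$. Then $\phi_\lambda$ arises from the Weyl invariant series ${\rm e}^\varpi\prod\chi_j^{m_j}$ by the substitution
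\[{\rm e}^{\varpi-\sum l_k\beta_k}\longmapsto e\Bigl(\lambda+\sum l_ka_k\Bigr).\]
On both sides the $j$-th reflection replaces $l_j$ by $l_j+m_j-\sum_kl_k\alpha_k(\alpha_j^\vee)$ and fixes the other $l_k$. Hence $\phi_\lambda$ is $R$-invariant. By \eqref{min} its exponents lie in $W\Sigma$, so $\phi_\lambda\in\mathcal F$.

Again by \eqref{min}, the terms of least degree of any element of $\mathcal F$ have their exponents in $\Sigma$. Subtracting multiples of the $\phi_\lambda$ successively, we see that $\lambda\mapsto\phi_\lambda$ gives an isomorphism $\C[[\Sigma]]\cong\mathcal F$.

Let $\mathcal O$ be the local ring of $U(R)$. Its elements are bounded near the cusp, so the Fourier expansion gives a local homomorphism $\mathcal O\to\mathcal F$. The part of a series in $\mathcal F$ supported on one $W$-orbit has coefficients of constant absolute value. It therefore converges on $\H_2$ and defines an element of $\mathcal O$. So the image of $\mathcal O$ is dense, and $\hat{\mathcal O}\to\mathcal F$ is surjective. Both rings have dimension three, and $\hat{\mathcal O}$ is a domain because $\mathcal O$ is normal. Hence $\hat{\mathcal O}\cong\C[[\Sigma]]$. Formally isomorphic analytic germs are isomorphic \cite{Ar}.
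\end{proof}

\section{Crepant resolutions}

\noindent
We work with complex spaces and use two known facts. For a finite group $G\subset\SL(3,\C)$ the quotient $\C^3/G$ has a crepant resolution \cite{BKR}. A normal threefold has a crepant resolution as soon as it has one locally (Roan, see \cite[Lemma 4.2]{FS2}).

The group $P/R$ need not respect the toric structure of $U(R)$. For this reason we need an intrinsic partial resolution.

\begin{lm}\label{nodal}
A germ $U$ of a Gorenstein toric threefold has a crepant modification with only nodes as singularities, to which all automorphisms of $U$ lift.
\end{lm}

\begin{proof}
The germ is given by the cone $\sigma$ over a lattice polygon, possibly degenerate. The exceptional divisors of discrepancy zero correspond to the lattice points $v_1,\dots,v_r$ of the polygon that are not vertices. Suppose $r>0$. Let $\mathcal I_k$ be the sheaf of functions vanishing to order at least $k$ along all these divisors. It is preserved by every automorphism.

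For sufficiently divisible $k$, the normalized blow-up of $\mathcal I_k$ is given by the normal fan of the polyhedron
\[\{m\in\sigma^\vee;\ m(v_j)\ge1\ \text{ for all } j\}.\]
The new rays of this fan form a nonempty subset of the $v_j$. So the blow-up is toric and crepant, and it lowers $r$. We repeat the construction on it until no polygon contains lattice points other than its vertices. Such a polygon is a basic triangle or a basic parallelogram, which gives a smooth point or a node.
\end{proof}

The next result was proved in \cite{FS2} for the subgroups of one group of order $128$ acting on a node. Cyclic quotients of a node appear in \cite{Da}.

\begin{prop}\label{resolve}
Let $U$ be a germ of a Gorenstein toric threefold, and let $G$ be a finite group of automorphisms of $U$ fixing a generator of the canonical sheaf. Then $U/G$ has a crepant resolution.
\end{prop}

\begin{proof}
We use induction on $|G|$. By Lemma \ref{nodal} and the two facts above, we may assume that $U$ is a node. By the equivariant Morse lemma, $G$ acts linearly on $\C^4$ and $U$ is a quadratic cone $q=0$, with $q\circ g=\nu(g)q$. The invariance of the three-form gives $\det g=\nu(g)$. Since $(\det g)^2=\nu(g)^4$, we get $\nu(g)=\pm1$.

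The kernel $G_0$ of $\nu$ lies in $\SO(4,\C)$, which acts on a small resolution. So we are done if $G=G_0$. Assume $G\ne G_0$. We note that
\begin{equation}\label{noinv}
G\setminus G_0\ \text{ contains no involution.}
\end{equation}
Indeed, both eigenspaces of an involution with $\nu=-1$ are isotropic. They have dimension two, and so the determinant is $1\neq\nu$. In particular $G_0\ne1$.

\smallskip\noindent
{\bf Claim.} $G$ has a normal subgroup $K\ne1$ contained in a maximal torus of $\SO(4,\C)$.

\smallskip\noindent
Given the claim, $U/K$ is again Gorenstein and toric, and we apply the induction hypothesis to $G/K$.

If $-1\in G_0$, we take $K=\{\pm1\}$. Otherwise let $K_1,K_2$ be the intersections of $G_0$ with the two factors of $\SO(4,\C)=(\SL_2\times\SL_2)/\pm1$. They do not contain $-1$, so they are cyclic. We take $K=K_1K_2$ unless this group is trivial.

In the remaining case $G_0$ embeds into ${\rm PGL}(2,\C)$. If it is cyclic, or dihedral of order greater than four, it has a nontrivial characteristic cyclic subgroup, which serves as $K$. If it is the four-group, then $G$ is a $2$-group, and we take a subgroup of order two of $G_0$ that is central in $G$. Finally the groups $A_4,S_4,A_5$ do not occur. They have trivial centre, and each of their outer automorphism classes contains an automorphism of order at most two. So some $g\in G\setminus G_0$ would satisfy $g^2=1$, against \eqref{noinv}.
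\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be a Calabi-Yau form. Then $\omega=F\,dZ$ generates the canonical sheaf of $\Sat(\Gamma)$. Outside the zero-dimensional cusps the singularities are quotient singularities, by Lemma \ref{curve}. Because of $\omega$ they have the form $\C^3/G$ with $G\subset\SL(3,\C)$.

At a zero-dimensional cusp the map $U(R)\to\Sat(\Gamma)$ is unramified in codimension one, since $R$ contains all reflections of $P$. So $\omega$ lifts to a $P/R$-invariant generator of the canonical sheaf of $U(R)$, and Propositions \ref{toric} and \ref{resolve} apply. Thus $\Sat(\Gamma)$ has a crepant resolution locally, and hence globally. On this resolution $\omega$ is holomorphic and has no zeros.
\end{proof}

\section{The Calabi-Yau forms}

\noindent
We recall the classical description of $\Sat(\Gamma_2[2,4])$, see \cite{Ru}, \cite{vGvS}. The four theta constants of the second kind $X_0,\dots,X_3$ identify it with $\Pj^3$. We denote the ten even theta constants by $Y_0,\dots,Y_3,A_\pm,B_\pm,C_\pm$, where
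\[\begin{array}{ll}
Y_0^2=X_0^2+X_1^2+X_2^2+X_3^2,\qquad&A_\pm^2=2(X_0X_1\pm X_2X_3),\\
Y_1^2=X_0^2-X_1^2+X_2^2-X_3^2,&B_\pm^2=2(X_0X_2\pm X_1X_3),\\
Y_2^2=X_0^2+X_1^2-X_2^2-X_3^2,&C_\pm^2=2(X_0X_3\pm X_1X_2),\\
Y_3^2=X_0^2-X_1^2-X_2^2+X_3^2.
\end{array}\]
We put $A=A_+A_-$, $B=B_+B_-$, $C=C_+C_-$. Among the transformations of $\Pj^3$ induced by $\Gamma_2$ are the permutations of the $X_j$ and the maps ${\rm diag}(\zeta_0,\dots,\zeta_3)$ with $\prod\zeta_j=\pm1$. Here and below $\zeta,\zeta_j$ are fourth roots of unity. The diagonal maps permute the four quadrics $Y_j=0$ transitively.

The group $\Gamma_2$ has two classes of mirrors. Those of the first kind, equivalent to $z_1=0$, are the mirrors of $\Gamma_2[2]$, and also those of $\Gamma_2[2,4]$. They are pairwise disjoint, and they form the divisor of the product $\chi_5$ of the ten theta constants. Those of the second kind, equivalent to $z_0=z_2$, form the divisor of the product of the $60$ linear forms
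\[X_j,\qquad X_j+\zeta X_k,\qquad X_0+\zeta_1X_1+\zeta_2X_2+\zeta_3X_3\quad(\zeta_1\zeta_2\zeta_3=\pm1).\]
The corresponding reflections act on $\Pj^3$ as the unitary reflections in these planes.

The boundary consists of $30$ lines: the six \emph{edges} $e_{jk}=\{X_j=X_k=0\}$ and the sides of the six skew quadrilaterals $q_{jk}=\{Y_j=Y_k=0\}$. Each of the $60$ planes contains three of these lines. The form $Y_j$ vanishes only on the three $q_{jk}$. The identity
\[A^2=4(X_0^2X_1^2-X_2^2X_3^2)=Y_0^2Y_2^2-Y_1^2Y_3^2\]
shows that $A$ vanishes on all boundary lines except $e_{01},e_{23}$ and the sides of $q_{02},q_{13}$. There are similar statements for $B$ and $C$, and $BC$ vanishes on the whole boundary.

We consider the forms
\[\begin{array}{ll}
F_1=ABC=T,&F_7=A\,X_0X_2\,Y_0Y_1,\\
F_2=Y_0Y_1Y_2Y_3B_-C_-,&F_8=A\,X_0X_3\,Y_0Y_1,\\
F_3=BC\,X_0Y_0,&F_9=A\,X_0(X_2^2-X_3^2)\,Y_0,\\
F_4=BC\,X_0X_1,&F_{10}=X_0X_1X_2\,Y_0Y_1Y_2,\\
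F_5=BC\,X_0X_2,&F_{11}=X_0X_1(X_2^2-X_3^2)\,Y_0Y_2,\\
F_6=BC\,X_0(X_2-X_3).\qquad
\end{array}\]

\begin{thm}\label{list}
Each $F_j$ has a nonempty family, and $\Sat(\Gamma)$ has a Calabi-Yau desingularization for every $\Gamma$ in it. Conversely, let $\Gamma\subset\Gamma_2$ be a modular group such that $\Sat(\Gamma)$ has a Calabi-Yau desingularization.

{\rm 1)} If the set of mirrors of $\Gamma$ is stable under $\Gamma_2[2,4]$, then $\Gamma$ is conjugate in $\Gamma_2$ to a group in the family of one of $F_1,\dots,F_{11}$.

{\rm 2)} If $\Gamma\subset\Gamma_2[2]$, then $\Gamma$ is conjugate in $\Gamma_2$ to a group in the family of $F_1$ or $F_2$.
\end{thm}

\noindent
The Fricke involution exchanges the $X_j$ with the $Y_j$. It turns $F_4$ and $F_5$ into products of six even theta constants, so these two forms give no further varieties. Each of $F_3,F_6,\dots,F_{11}$ vanishes on two mirrors that meet in $\H_2$. So none of them is equivalent to $T$ under $\Sp(4,\R)$. For $F_2$ see Proposition \ref{new}.\smallskip

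We begin with the first assertion and part 1). Under the assumption of 1), the Calabi-Yau form has the same divisor as a product of distinct forms among the $10+60$ above. By Koecher's principle it is a constant multiple of this product, which must have six factors. Such a product $F$ is a Calabi-Yau form for some group if and only if
\begin{itemize}
\item[(a)] on each boundary line some factor vanishes,
\item[(b)] the reflection in each linear factor permutes the factors up to constants.
\end{itemize}
Indeed, (a) says that $F$ is a cusp form, and (b) follows from $R_F\subset N_F$. Conversely, if (b) holds, then $\Gamma_2[2,4]R_F$ acts on $F\,dZ$ by a character of finite order. This character is trivial on the generators of $R_F$, because $F$ has a simple zero on their mirrors. Its kernel
\[\Gamma_F=N_F\cap\Gamma_2[2,4]R_F\]
belongs to the family of $F$. The incidences above show that each $F_j$ satisfies (a) and (b). With Theorem \ref{main} this gives the first assertion. Part 1) follows from the next lemma.

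\begin{lm}\label{six}
A product of six distinct factors satisfying {\rm(a)} and {\rm(b)} is equivalent under $\Gamma_2$, up to a constant, to some $F_j$. If it has no linear factor, it is equivalent to $F_1$ or $F_2$.
\end{lm}

\begin{proof}
There are three orbits of sextuples of even characteristics \cite{vGvS}. They are represented by $F_1$, $F_2$ and $AY_0Y_1Y_2Y_3$. Indeed, only the last product violates (a). Moreover, exactly three factors of $F_2$ vanish on the line $X_0=X_2$, $X_1=X_3$, while for $F_1$ this number is even on every boundary line.

If there is a linear factor, we can assume that it is $X_0$. We choose it, if possible, so that its reflection moves one of the theta factors. This reflection fixes the four quadrics $Y_j=0$ and exchanges the members of each of the pairs $A_\pm$, $B_\pm$, $C_\pm$. By (b) these pairs occur as a whole.

\smallskip\noindent
{\it Two pairs, say $BC$.} The last factor is some $Y_j$, which gives $F_3$, or a linear form. By (b) this linear form does not involve $X_0$, and its reflection preserves $BC$. So it is $X_1$, $X_2$, $X_3$ or $X_2+\zeta X_3$. This gives $F_4$, $F_5$, $F_6$.

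\smallskip\noindent
{\it One pair, say $A$.} The other three factors have to cover $e_{23}$ and the disjoint quadrilaterals $q_{02},q_{13}$. A plane contains at most two of their eight sides, and no $Y_j$ vanishes on $e_{23}$. So one or two of the $Y_j$ occur.

If two occur, they cover both quadrilaterals, and we can take $Y_0,Y_1$. The remaining plane contains $e_{23}$. The reflection in $X_2+\zeta X_3$ exchanges $Y_1,Y_3$ or $Y_0,Y_2$, which (b) excludes. This gives $F_7$ or $F_8$.

If one occurs, we can take $Y_0$. Two planes have to cover $e_{23}$ and $q_{13}=\{X_0^2=X_1^2,\ X_2^2=X_3^2\}$. This gives $F_9$.

\smallskip\noindent
{\it No pair.} By the choice of $X_0$, the reflection in every linear factor now fixes every theta factor. Let $k$ of the $Y_j$ occur. The planes have to cover $6+4\binom{4-k}{2}$ lines, and they contain at most $3(6-k)$. So $k\ge2$. Two planes contain at most five edges, so $k\le3$.

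If $k=3$, no $X_j+\zeta X_l$ occurs, since its reflection moves two of the four quadrics. So the edges are covered by three coordinate planes, and we get $F_{10}$.

If $k=2$, we can take $Y_0,Y_2$. The reflections preserve $X_0^2+X_1^2$ and $X_2^2+X_3^2$, so the linear factors are among $X_j$, $X_0\pm X_1$, $X_2\pm X_3$. The edges $e_{02},e_{03},e_{12},e_{13}$ require $X_0X_1$ or $X_2X_3$. The quadrilateral $q_{13}$ requires $X_0^2-X_1^2$ or $X_2^2-X_3^2$. Since $e_{01}$ and $e_{23}$ have to be covered too, we get $F_{11}$.
\end{proof}

Part 2) of Theorem \ref{list} now follows from the next proposition. It is not a formal consequence of the fact that $F$ divides $\chi_5$, because the divisor of a theta constant becomes reducible at higher level.

\begin{prop}
A Calabi-Yau form $F$ for a modular group $\Gamma\subset\Gamma_2[2]$ is, up to a constant, a product of six even theta constants.
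\end{prop}

\begin{proof}
By the congruence subgroup theorem \cite{BMS}, $\Gamma$ contains $\Gamma_2[n]$ for some multiple $n$ of $4$. Let $\Delta\subset\Gamma\cap\Gamma_2[2,4]$ be generated by $\Gamma_2[n]$ and the reflections of $\Gamma$.

\smallskip\noindent
{\it The odd primes.} The group $\Gamma_2$ is transitive on the finite set of mirrors of the first kind modulo $\Gamma_2[n]$. The product of the translates of $F$ under $\Gamma_2/\Gamma_2[n]$ is therefore a constant times a power of $\chi_5$. Comparing weights, we see that $F$ vanishes on exactly $3/5$ of this set.

These mirrors correspond to the splittings of $\Z^4$ into two orthogonal symplectic planes. The reflection acts by $+1$ on one summand and by $-1$ on the other. Let $p$ be an odd prime divisor of $n$. Let $S$ be the set of those splittings of $\F_p^4$ whose involution lies in the image of $\Delta$. Then $S$ has density at least $3/5$ among all splittings.

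For a line $c\subset\F_p^4$, let $\mathcal A_c$ be the set of splittings with a summand containing $c$. It is the affine plane $\Pj(\F_p^4/c)\setminus\Pj(c^\perp/c)$, and the involution of any of its points acts on it as the point reflection. Hence $S\cap\mathcal A_c$ is empty or an affine subspace. So it is either all of $\mathcal A_c$ or has density at most $1/p$ in it.

Suppose that the second case occurs for some $c_0$. Every $\mathcal A_c$ meets $\mathcal A_{c_0}$: if $c$ and $c_0$ are not orthogonal they span a summand, and if they are orthogonal and distinct they can be put into opposite summands. The stabilizer of $c_0$ in $\Sp(4,\F_p)$ is transitive on $\mathcal A_{c_0}$. Averaging over it, we find that $\mathcal A_c\subset S$ holds for at most $1/p$ of all lines $c$. The density of $S$ is then at most
\[\frac1p+\Bigl(1-\frac1p\Bigr)\frac1p\le\frac59<\frac35 ,\]
a contradiction. So $S$ contains all splittings. Their involutions generate a noncentral normal subgroup, and hence $\Delta$ maps onto $\Sp(4,\F_p)$.

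No proper subgroup of $\Sp(4,\Z/p^k\Z)$ maps onto $\Sp(4,\F_p)$, see \cite{LSTX}. So $\Delta$ maps onto $\Sp(4,\Z/p^k\Z)$, whose only simple quotient is ${\rm PSp}(4,\F_p)$. Modulo powers of $2$ the image of $\Delta$ is a $2$-group. By Goursat's lemma, $\Delta/\Gamma_2[n]$ is the direct product of its images modulo the prime power factors of $n$. Therefore we can take for $n$ a power of $2$.

\smallskip\noindent
{\it The prime two.} Now $\Gamma_2[2,4]/\Gamma_2[n]$ is a $2$-group. Let $M$ be the set of even theta constants that share a mirror with $F$. As $F$ divides their product, it suffices to exclude $|M|\ge7$.

Assume $|M|\ge7$. Let $\Delta_1\supset\Delta$ be generated by $\Gamma_2[n]$ and the reflections in all mirrors of all $\vartheta\in M$. It is normal in $\Gamma_2[2,4]$. We claim that, for each $\vartheta\in M$, it is transitive on the mirrors of $\vartheta$.

The group $\Gamma_2[2,4]$ is transitive on them, since the quadric $\vartheta=0$ is irreducible. If the claim fails, then $\Delta_1$ and the stabilizer of one of these mirrors lie in a subgroup of index two of $\Gamma_2[2,4]$. This subgroup defines a double covering of $\Pj^3$ in which the quadric $\vartheta=0$ splits. The covering is branched only along quadrics outside $M$, so along one, two or three of them. Their product must be a square on $\vartheta=0$.

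By symmetry we can take $\vartheta=C_-$. We parametrize this quadric by $X=(a_0b_0,a_1b_0,a_0b_1,a_1b_1)$. Up to constants, the nine other quadrics restrict to the nine products $f(a)g(b)$, where $f$ and $g$ are among the binary forms $x^2+y^2$, $x^2-y^2$, $xy$. No product of one, two or three distinct ones is a square. This proves the claim.

It follows that each generating reflection of $\Delta_1$ is conjugate in $\Delta_1$ to an element of $\Delta$. The maximal subgroups of a $2$-group are normal, so $\Delta=\Delta_1$. Then $F$ is divisible by seven theta constants, which is impossible in weight three.
\end{proof}

\section{Projective models and Hodge numbers}

\noindent
We use the following consequence of \cite{BKR}, proved in \cite[Sect.~2]{FS1}. If the quotient of a smooth projective threefold by a finite group has trivial canonical sheaf, then it has a projective crepant resolution.

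\begin{thm}
The variety $\Sat(\Gamma)$ has a projective Calabi-Yau desingularization in the following cases:

{\rm 1)} $F=F_2$ and $\Gamma_F\subset\Gamma\subset N_F\cap\Gamma_2[2]$,

{\rm 2)} $F=F_{10}$ or $F_{11}$, and $\Gamma_F\subset\Gamma\subset N_F\cap\Gamma_2$.

\noindent
For $\Gamma=\Gamma_{F_2}$ the Hodge numbers are $h^{11}=37$, $h^{12}=1$.
\end{thm}

\begin{proof}
1) The forms $\chi_5$ and $X_0^4$ have trivial multiplier on $\Gamma_2[2,4]$. So $\Sat(\Gamma_{F_2})$ is the double covering of $\Pj^3$ obtained by adjoining $\chi_5/F_2=AB_+C_+$, that is
\[w^2=(X_0^2X_1^2-X_2^2X_3^2)(X_0X_2+X_1X_3)(X_0X_3+X_1X_2).\]
Let $E=E_1\times E_2\times E_3$ be the product of the elliptic curves
\[u_1^2=t_1^4-1,\qquad u_2^2=t_2^3+t_2,\qquad u_3^2=t_3^3+t_3 .\]
The formulas
\[X=(t_1t_2t_3,\,t_1,\,t_2,\,t_3),\qquad w=t_1t_2t_3\,u_1u_2u_3\]
define a rational map of degree $8$ from $E$ to $\Sat(\Gamma_{F_2})$. It is birationally the quotient by the group $G\cong\Z/4\Z\times\Z/2\Z$ generated by
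\[g:(t,u)\mapsto(-t;\,u_1,iu_2,iu_3),\qquad h:(t,u)\mapsto(t;\,-u_1,-u_2,u_3).\]

The group $\Gamma_2[2]/\Gamma_2[2,4]$ acts on $\Pj^3$ through the even sign changes and the double transpositions. These are induced by substitutions $t_j\mapsto\pm t_j^{\pm1}$, which lift to automorphisms of the $E_j$. So $E$ is birationally a Galois covering of $\Sat(\Gamma_2[2])$, with a group acting biregularly on $E$. Hence every $\Sat(\Gamma)$ in 1) is birational to the quotient of $E$ by a finite group fixing the three-form, and thus to a projective Calabi-Yau manifold.

On the other hand $\Sat(\Gamma)$ has canonical singularities and trivial canonical sheaf. So it has a projective crepant modification which is a $\Q$-factorial terminal minimal model. Birational minimal threefolds are connected by flops, and flops preserve smoothness \cite[Ch.~6]{KM}, \cite{Ko}. So this modification is smooth.

For $\Gamma_{F_2}$ its Hodge numbers are the orbifold Hodge numbers of $E/G$, see \cite{Ya}. On the differentials $dt_j/u_j$ the generators act by
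\[g={\rm diag}(-1,i,i),\qquad h={\rm diag}(-1,-1,1).\]
This gives $\dim H^{1,1}(E)^G=3$ and $\dim H^{1,2}(E)^G=1$. The elements $gh$ and $g^3h$ act on $E_1$ by a nontrivial translation, so they have no fixed points. The fixed points of $g^3$ have age two. The other elements have age one, with the following fixed loci.
\begin{itemize}
\item $g$ fixes $4\cdot2\cdot2$ points. As $h$ acts freely on them, they form $8$ orbits.
\item $g^2$ fixes $16$ copies of $E_1$. All are stable under $h$, and four are stable under $g$. They form $10$ orbits.
\item $h$ fixes $16$ copies of $E_3$, none stable under $g$. They form $8$ orbits. The same holds for $g^2h$, with $E_2$ in place of $E_3$.
\end{itemize}
On each fixed curve $h$ or $g^2$ acts as $-1$, so all quotient curves are rational. Therefore $h^{11}=3+8+10+8+8=37$ and $h^{12}=1$.

\smallskip
2) We follow the method of \cite{FS1} and \cite[Theorem 2]{CFS}. It suffices to show that $F\,dZ$ has no zero along the boundary divisors of the quotient by $\Gamma$ of an Igusa desingularization of sufficiently divisible level.

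Move such a divisor to $z_2=i\infty$. Suppose that $a$ theta factors and $b$ linear factors vanish on the corresponding line of $\Pj^3$. Then $F$ has order $m=(a+2b)/8$ in $e(z_2)$. There is no zero if $\Gamma$ contains the translation $z_2\mapsto z_2+1/m$.

For $F_{10}$ and $F_{11}$ the possible pairs $(a,b)$ are $(1,0)$, $(2,0)$, $(0,1)$ and $(0,2)$. In the first three cases $1/m$ is $8$ or $4$, so the translation lies in $\Gamma_2[2,4]$. In the last case $1/m=2$. The translation then acts on $\Pj^3$ as the product of the reflections in the two orthogonal planes, so it lies in $\Gamma_2[2,4]R_F$. In each case it fixes the leading term of $F$, and so it belongs to $\Gamma_F$.
\end{proof}

Quotients of tori such as $E/G$ are well known, see \cite{FRTV}. The point here is the modular interpretation. It also separates this family from that of \cite{CFS}.

\begin{prop}\label{new}
No threefold in the family of $F_2$ is birational to a threefold in the family of $T$.
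\end{prop}

\begin{proof}
Otherwise some smooth projective threefold dominates both $E$ and a projective small resolution $\tilde{\mathcal X}$ of $\mathcal X$, and the two three-forms become proportional on it. This correspondence gives a map $H^3(\tilde{\mathcal X},\Q)\to H^3(E,\Q)$ that is nonzero on $H^{3,0}$. It is injective, because $b_3(\tilde{\mathcal X})=2$.

The curves $E_j$ have complex multiplication. So an open subgroup of ${\rm Gal}(\bar\Q/\Q)$ acts on $H^3(\tilde{\mathcal X},\Q_\ell)$ through an abelian group. This representation belongs to the newform $q-4q^3-2q^5+24q^7+\cdots$ of weight $4$ and level $8$, see \cite{vGN}, \cite{CFS}. By \cite{Ri} the newform then has complex multiplication, necessarily by $\Q(i)$ or $\Q(\sqrt{-2})$. But $7$ is inert in both fields, and the coefficient of $q^7$ is not zero.
\end{proof}

\end{document}
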